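\documentclass{amsart}

\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\Leg}[1]{\left(\frac{#1}{3}\right)}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the Berkovich--Uncu identities]{A short proof of the Berkovich--Uncu polynomial identities related to the Capparelli partition theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Uncu used computer-generated recurrences to prove two polynomial refinements of Capparelli's identities. We give a short direct proof of both. Three applications of the $q$-Vandermonde sum produce an identity with a free parameter $z$, and the two refinements follow by taking $z=\omega$ and $z=\omega q$, where $\omega$ is a primitive cube root of unity. We also recall how the associated infinite hierarchy follows, and we identify the $q\mapsto 1/q$ dual of the parametric identity.
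\end{abstract}


\maketitle

\section{Introduction}\label{Sec:Intro}

Throughout, $0<|q|<1$. For $n\in\mathbb{Z}_{\geq0}\cup\{\infty\}$ we write $(a;q)_n:=\prod_{0\leq i<n}(1-aq^i)$, and $(a_1,\dots,a_k;q)_n$ stands for the product of the $(a_i;q)_n$. We use the convention that $1/(q;q)_n$ vanishes when $n<0$. For $n\in\mathbb{Z}_{\geq0}$ and $k\in\mathbb{Z}$, the $q$-binomial coefficient is
\[
{n\brack k}_q:=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}}.
\]
The Legendre symbol $\Leg{j}$ is the element of $\{-1,0,1\}$ congruent to $j$ modulo $3$.

Capparelli \cite{Capparelli_thesis} conjectured the following two partition theorems in 1988.

\begin{theorem}\label{thm:Capparelli}
Fix $m\in\{1,2\}$. The partitions of $n$ into distinct parts $\not\equiv\pm m\pmod 6$ are equinumerous with the partitions of $n$ in which $m$ is not a part and any two adjacent parts differ by at least $4$ or form a pair $\{3k,3k+3\}$ or $\{3k-1,3k+1\}$.
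\end{theorem}

Andrews \cite{Andrews_Capparelli} settled the case $m=1$. Both cases were then established by Tamba and Xie \cite{Tamba} and by Capparelli \cite{Capparelli}, and a refinement was given by Alladi, Andrews, and Gordon \cite{AAG}. Much later, Kanade and Russell \cite{KR} and Kur\c{s}ung\"oz \cite{Kagan} expressed these theorems as sum-product identities.

\begin{theorem}\label{thm:analytic}
\begin{align*}
\sum_{m,n\geq0}\frac{q^{2m^2+6mn+6n^2}}{(q;q)_m(q^3;q^3)_n}&=(-q^2,-q^4;q^6)_\infty(-q^3;q^3)_\infty,\\
\sum_{m,n\geq0}\frac{q^{2m^2+6mn+6n^2+m+3n}(1+q^{2m+3n+1})}{(q;q)_m(q^3;q^3)_n}&=(-q,-q^5;q^6)_\infty(-q^3;q^3)_\infty.
\end{align*}
\end{theorem}

Berkovich and Uncu found several polynomial identities that tend to Theorem~\ref{thm:analytic} \cite{BU_Finite,BU_Elementary,BU}. Our subject is the main result of the last of these papers \cite[Theorem~1.8]{BU}.

\begin{theorem}[Berkovich--Uncu]\label{thm:main}
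For every $L\in\mathbb{Z}_{\geq0}$,
\begin{equation}\label{eq:Cap1}
\sum_{m,n\geq0}\frac{q^{2m^2+6mn+6n^2}(q;q)_L}{(q;q)_{L-3n-2m}(q;q)_m(q^3;q^3)_n}=\sum_{j=-L}^{L}\Leg{j+1}q^{j^2}{2L\brack L-j}_q
\end{equation}
and
\begin{align}
\nonumber&\sum_{m,n\geq0}\frac{q^{2m^2+6mn+6n^2+m+3n}(q;q)_L}{(q;q)_{L-3n-2m}(q;q)_m(q^3;q^3)_n}
+\sum_{m,n\geq0}\frac{q^{2m^2+6mn+6n^2+3m+6n+1}(q;q)_L}{(q;q)_{L-3n-2m-1}(q;q)_m(q^3;q^3)_n}\\
\label{eq:Cap2}&\hspace{4cm}=\sum_{j=-L}^{L}\Leg{j+1}q^{j(j+1)}{2L\brack L-j}_q.
\end{align}
\end{theorem}

The proof in \cite{BU}, which is the only one we know of in the literature, shows by computer algebra that the two sides of each identity obey the same recurrence. For \eqref{eq:Cap2} this takes a recurrence of order four for the right-hand side, two recurrences of order three for the double sums, a recurrence of order five for their total, and a common factor of order two that is guessed and then verified.

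The proof given here needs no recurrences and no machine computation. Its only inputs are the $q$-Vandermonde sum and Euler's two product expansions. We define a linear map on power series in $t$ by
\begin{equation}\label{eq:Lambda}
\Lambda_L\Bigl(\sum_{N\geq0}c_Nt^N\Bigr):=\sum_{N=0}^{L}c_N\,q^{N(N+1)/2}\frac{(q;q)_L}{(q;q)_{L-N}},
\end{equation}
and we obtain both halves of Theorem~\ref{thm:main} from one formula.

\begin{theorem}\label{thm:z}
For every $L\in\mathbb{Z}_{\geq0}$ and $z\neq0$,
\begin{equation}\label{eq:z}
\sum_{j=-L}^{L}z^jq^{j^2}{2L\brack L-j}_q=\Lambda_L\bigl(K(z)\bigr),
\quad\text{where}\quad
K(z):=\frac{(-t,-zt,-t/z;q)_\infty}{(t^2/q;q)_\infty}.
\end{equation}
\end{theorem}

When $z$ is a primitive cube root of unity, the numerator of $K(z)$ becomes $(-t^3;q^3)_\infty$. This explains why the base $q^3$ and the Legendre symbol appear together in Theorem~\ref{thm:main}.

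Several ingredients of the argument have been used before. Berkovich \cite{Berkovich} wrote the Legendre symbol in terms of cube roots of unity to evaluate similar sums with $q^{j^2/2}$ in place of $q^{j^2}$, and Liu \cite{Liu} unified those results. There the sum over $j$ factors by the finite Jacobi triple product identity, which does not apply to \eqref{eq:z}. Both papers quote \eqref{eq:Cap1} without reproving it. The map $\Lambda_L$ is a bounded version of the staircase insertion of \cite{KR} and of the constant term extraction that Rosengren \cite{Rosengren} and Wang \cite{Wang} apply to infinite multiple sums. Splitting a product in base $q^3$ into three products in base $q$ is also a familiar step in the constant term method. Finally, Theorem~\ref{thm:z} can be assembled from two classical formulas for the Rogers--Szeg\H{o} polynomials, although our proof uses neither. What we add is the reduction of Theorem~\ref{thm:main} to \eqref{eq:z}, together with a direct derivation of \eqref{eq:z}.

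Berkovich and Uncu used Theorem~\ref{thm:main} as the seed of several infinite hierarchies. The one they single out is the following \cite[Theorem~1.9]{BU}.

\begin{theorem}[Berkovich--Uncu]\label{thm:hierarchy}
For integers $f\geq1$ and $0\leq s\leq f$, with $N_i:=n_i+\dots+n_f$,
\begin{align*}
&\sum_{m,n,n_1,\dots,n_f\geq0}\frac{q^{2m^2+6mn+6n^2+N_1^2+\dots+N_f^2+N_{f-s+1}+\dots+N_f}(q;q)_{n_f}}{(q;q)_m(q^3;q^3)_n(q;q)_{n_f-3n-2m}(q;q)_{n_1}\cdots(q;q)_{n_{f-1}}(q;q)_{2n_f}}\\
&\qquad=\frac{(q^{f+1-s},q^{5f+5+s},q^{6f+6};q^{6f+6})_\infty(q^{4f+4+2s},q^{8f+8-2s};q^{12f+12})_\infty}{(q;q)_\infty},
\end{align*}
where the sum $N_{f-s+1}+\dots+N_f$ is empty for $s=0$.
\end{theorem}

Section~\ref{Sec:Background} lists the classical formulas we need. Theorems~\ref{thm:z} and~\ref{thm:main} are proved in Section~\ref{Sec:Pol}, and those proofs use nothing from the later sections. Section~\ref{Sec:hierarchy} recalls the passage to Theorem~\ref{thm:hierarchy}. Section~\ref{Sec:dual} treats the dual of \eqref{eq:z} and its link with the Rogers--Szeg\H{o} polynomials, and Section~\ref{Sec:Outlook} closes with a question.

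\section{Some Classical Formulas}\label{Sec:Background}

Euler's expansions \cite[Corollary~2.2]{Andrews_book}, read as power series in $x$, are
\begin{equation}\label{eq:Euler}
\frac{1}{(x;q)_\infty}=\sum_{n\geq0}\frac{x^n}{(q;q)_n},
\qquad
(-x;q)_\infty=\sum_{n\geq0}\frac{q^{n(n-1)/2}x^n}{(q;q)_n}.
\end{equation}
For $A,B,C\in\mathbb{Z}_{\geq0}$, the \textit{$q$-Vandermonde sum} \cite[(3.3.10)]{Andrews_book} is
\begin{equation}\label{eq:V}
{A+B\brack C}_q=\sum_{k\geq0}q^{(A-k)(C-k)}{A\brack k}_q{B\brack C-k}_q.
\end{equation}
We use it in three standard forms. For $|j|\leq L$, the choice $(A,B,C)=(L,L,L-j)$, with $k=L-a$, gives
\begin{equation}\label{eq:V1}
{2L\brack L-j}_q=\sum_{\substack{a,b\geq0\\ a-b=j}}q^{ab}{L\brack a}_q{L\brack b}_q.
\end{equation}
The choice $(A,B,C)=(a,L-a,b)$, after multiplication by ${L\brack a}_q$, gives
\begin{equation}\label{eq:V2}
{L\brack a}_q{L\brack b}_q=\sum_{k\geq0}\frac{q^{(a-k)(b-k)}(q;q)_L}{(q;q)_{L-a-b+k}(q;q)_k(q;q)_{a-k}(q;q)_{b-k}}.
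\end{equation}
This holds for all $a,b\in\mathbb{Z}_{\geq0}$, since both sides vanish if $a>L$ or $b>L$. Letting $L\to\infty$ in \eqref{eq:V2} and renaming the variables, we get
\begin{equation}\label{eq:V3}
\frac{1}{(q;q)_u(q;q)_v}=\sum_{m\geq0}\frac{q^{(u-m)(v-m)}}{(q;q)_m(q;q)_{u-m}(q;q)_{v-m}}.
\end{equation}

The next two formulas are needed only in Section~\ref{Sec:hierarchy}. The first is the sum behind the simplest case of \textit{Bailey's lemma} \cite{Andrews_multi,Paule}: for $L\in\mathbb{Z}_{\geq0}$ and $j\in\mathbb{Z}$,
\begin{equation}\label{eq:Bailey}
\sum_{r\geq0}\frac{q^{r^2}}{(q;q)_{L-r}(q;q)_{r-j}(q;q)_{r+j}}=\frac{q^{j^2}}{(q;q)_{L-j}(q;q)_{L+j}}.
\end{equation}
The second is the \textit{quintuple product identity} \cite[Exercise~5.6]{GR}: for $x\neq0$,
\begin{equation}\label{eq:quintuple}
\sum_{k=-\infty}^{\infty}q^{k(3k-1)/2}x^{3k}(1-xq^k)=(q,x,q/x;q)_\infty(qx^2,q/x^2;q^2)_\infty.
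\end{equation}

\section{The Polynomial Identities}\label{Sec:Pol}

We begin with the identity containing the free parameter.

\begin{proof}[Proof of Theorem~\ref{thm:z}]
Apply \eqref{eq:V1}, then \eqref{eq:V2} with $(a,b)=(u+k,v+k)$, and then \eqref{eq:V3} with $(u,v)=(r+m,s+m)$. Writing $N:=k+u+v=k+r+s+2m$, we obtain the following chain of finite sums:
\begin{align}
\nonumber\sum_{j=-L}^{L}z^jq^{j^2}{2L\brack L-j}_q
&=\sum_{a,b\geq0}z^{a-b}q^{(a-b)^2+ab}{L\brack a}_q{L\brack b}_q\\
\label{eq:triple}&=\sum_{k,u,v\geq0}\frac{z^{u-v}q^{u^2+v^2+kN}(q;q)_L}{(q;q)_{L-N}(q;q)_k(q;q)_u(q;q)_v}\\
\label{eq:quadruple}&=\sum_{k,r,s,m\geq0}\frac{z^{r-s}q^{(N^2+k^2+r^2+s^2)/2}(q;q)_L}{(q;q)_{L-N}(q;q)_k(q;q)_r(q;q)_s(q;q)_m}.
\end{align}
The exponents of $q$ in the last two lines come from
\begin{gather*}
(u-v)^2+(u+k)(v+k)+uv=u^2+v^2+kN,\\
u^2+v^2+kN+rs=\frac{(N-k)^2+(r-s)^2}{2}+kN+rs=\frac{N^2+k^2+r^2+s^2}{2}.
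\end{gather*}
On the other hand, expanding the four products in $K(z)$ by \eqref{eq:Euler} gives
\[
K(z)=\sum_{k,r,s,m\geq0}\frac{z^{r-s}q^{(k^2+r^2+s^2-N)/2}\,t^N}{(q;q)_k(q;q)_r(q;q)_s(q;q)_m}.
\]
By \eqref{eq:Lambda}, the image of this series under $\Lambda_L$ is \eqref{eq:quadruple}.
\end{proof}

It remains to specialize $z$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega:=e^{2\pi i/3}$, so that
\[
\Leg{j+1}=\frac{\omega^{j+1}-\bar\omega^{j+1}}{\omega-\bar\omega}
\qquad\text{and}\qquad
(-x,-\omega x,-\bar\omega x;q)_\infty=(-x^3;q^3)_\infty.
\]
By the first of these and Theorem~\ref{thm:z}, the right-hand sides of \eqref{eq:Cap1} and \eqref{eq:Cap2} are $\Lambda_L(G_0)$ and $\Lambda_L(G_1)$, respectively, where
\[
G_\epsilon:=\frac{\omega K(\omega q^\epsilon)-\bar\omega K(\bar\omega q^\epsilon)}{\omega-\bar\omega}.
\]

Since $K(\omega)=K(\bar\omega)$, we have, by \eqref{eq:Euler},
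\[
G_0=K(\omega)=\frac{(-t^3;q^3)_\infty}{(t^2/q;q)_\infty}=\sum_{m,n\geq0}\frac{q^{3n(n-1)/2-m}\,t^{2m+3n}}{(q;q)_m(q^3;q^3)_n}.
\]
Now apply $\Lambda_L$. Because
\begin{equation}\label{eq:exponent}
\frac{(2m+3n)(2m+3n+1)}{2}+\frac{3n(n-1)}{2}-m=2m^2+6mn+6n^2,
\end{equation}
the result is the left-hand side of \eqref{eq:Cap1}.

The numerator of $K(\omega q)$ is
\[
(-t,-\omega qt,-\bar\omega t/q;q)_\infty=(1+\bar\omega t)(1+\bar\omega t/q)\cdot(1+t)(-q^3t^3;q^3)_\infty,
\]
and
\[
\omega(1+\bar\omega t)(1+\bar\omega t/q)=\omega+(1+1/q)t+\bar\omega t^2/q.
\]
Both formulas remain true when $\omega$ and $\bar\omega$ are interchanged. The two quadratics so obtained differ by $(\omega-\bar\omega)(1-t^2/q)$, and $1-t^2/q$ cancels the first factor of $(t^2/q;q)_\infty$. Hence
\[
G_1=(1+t)\frac{(-q^3t^3;q^3)_\infty}{(t^2;q)_\infty}
=\sum_{m,n\geq0}\frac{q^{3n(n+1)/2}\,(t^{2m+3n}+t^{2m+3n+1})}{(q;q)_m(q^3;q^3)_n}.
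\]
Apply $\Lambda_L$ once more. For the term $t^{2m+3n}$ the total exponent of $q$ exceeds \eqref{eq:exponent} by $m+3n$. For the term $t^{2m+3n+1}$ it is larger by a further $2m+3n+1$. These two terms therefore give the two sums on the left-hand side of \eqref{eq:Cap2}.
\end{proof}

We note that the limit $L\to\infty$ of the intermediate identity \eqref{eq:triple} is Feigin's formula for the character of the basic representation of $\widehat{\mathfrak{sl}}_2$ \cite[Corollary~2.4]{Feigin}.

\section{The Infinite Hierarchy}\label{Sec:hierarchy}

The argument in this section is that of \cite[Sections~3 and~4]{BU}. We include it in condensed form so that the reader has a complete computer-free proof of Theorem~\ref{thm:hierarchy}.

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
Put
\[
\beta_L(k,s):=\sum_{j=-L}^{L}\Leg{j+1}\frac{q^{kj^2-sj}}{(q;q)_{L-j}(q;q)_{L+j}}.
\]
Then
\[
\beta_L(k,k)-q^L\beta_L(k,k-1)=\sum_{j=1-L}^{L}\Leg{j+1}\frac{q^{kj(j-1)}}{(q;q)_{L-j}(q;q)_{L+j-1}}=0,
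\]
because the summand changes sign under $j\mapsto1-j$. From \eqref{eq:Bailey} and this relation we get
\begin{align}
\label{eq:step1}\beta_L(k+1,s)&=\sum_{r\geq0}\frac{q^{r^2}}{(q;q)_{L-r}}\,\beta_r(k,s),\\
\label{eq:step2}\beta_L(k+1,k)&=\sum_{r\geq0}\frac{q^{r^2+r}}{(q;q)_{L-r}}\,\beta_r(k,k-1).
\end{align}
Using \eqref{eq:step2} for $k=1,\dots,s$ and then \eqref{eq:step1} for $k=s+1,\dots,f$ yields
\[
\beta_L(f+1,s)=\sum_{n_1,\dots,n_f\geq0}\frac{q^{N_1^2+\dots+N_f^2+N_{f-s+1}+\dots+N_f}}{(q;q)_{L-N_1}(q;q)_{n_1}\cdots(q;q)_{n_{f-1}}}\,\beta_{n_f}(1,0).
\]
Here $(q;q)_{2n_f}\beta_{n_f}(1,0)$ is the right-hand side of \eqref{eq:Cap1} at $L=n_f$, and we replace it by the left-hand side. Now let $L\to\infty$. The limit may be taken termwise, since the $q$-Pochhammer symbols involved and their reciprocals are bounded. It shows that the multiple sum in Theorem~\ref{thm:hierarchy} equals
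\[
\frac{1}{(q;q)_\infty}\sum_{j=-\infty}^{\infty}\Leg{j+1}q^{(f+1)j^2-sj}.
\]
Only $j=3k$ and $j=3k+1$ contribute. Thus the last series is the left-hand side of \eqref{eq:quintuple} with $(q,x)$ replaced by $(q^{6f+6},q^{f+1-s})$, and the product follows.
\end{proof}

\section{The Dual Identity}\label{Sec:dual}

Identity \eqref{eq:quadruple} is an equality of rational functions of $q$, so we may replace $q$ by $1/q$. We use $(q^{-1};q^{-1})_n=(-1)^nq^{-n(n+1)/2}(q;q)_n$ and multiply by $q^{L^2}$. With $N=k+r+s+2m$ as before, the result is
\begin{align}
\nonumber\sum_{j=-L}^{L}z^j{2L\brack L-j}_q
&=\sum_{k,r,s,m\geq0}\frac{(-1)^mz^{r-s}q^{m(m-1)/2+L(L-N)}(q;q)_L}{(q;q)_{L-N}(q;q)_k(q;q)_r(q;q)_s(q;q)_m}\\
\label{eq:dual}&=(q;q)_L\,[t^L]\,\frac{(t^2;q)_\infty}{(q^Lt,t,zt,t/z;q)_\infty},
\end{align}
where $[t^L]$ extracts the coefficient of $t^L$.

In this form the classical origin of Theorem~\ref{thm:z} can be recognized. Let $H_n:=\sum_{k}{n\brack k}_qz^{n/2-k}$ be the symmetrized Rogers--Szeg\H{o} polynomial, so that the left-hand side of \eqref{eq:dual} is $H_{2L}$. Special cases of the $q$-Mehler formula and of Carlitz's inverse linearization formula (see \cite{Carlitz} and \cite[Chapter~13]{Ismail}) read
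\[
\sum_{n\geq0}\frac{H_n^2\,t^n}{(q;q)_n}=\frac{(t^2;q)_\infty}{(t,t,zt,t/z;q)_\infty},
\qquad
\frac{H_{2L}}{(q;q)_L}=\sum_{k=0}^{L}(-1)^kq^{k(k-1)/2}{L\brack k}_q\frac{H_{L-k}^2}{(q;q)_{L-k}}.
\]
If the first formula is multiplied by $(t;q)_L$, then the second evaluates the coefficient of $t^L$, and we recover \eqref{eq:dual}.

\section{Outlook}\label{Sec:Outlook}

Each of \eqref{eq:V1}--\eqref{eq:V3} has a familiar proof by Durfee rectangles, so \eqref{eq:quadruple} is a natural starting point for a combinatorial treatment of Theorem~\ref{thm:main}. Such a treatment would have to replace the cube roots of unity by a sign-reversing involution. It would be interesting to know whether this can be done in a way that reflects the difference conditions of Theorem~\ref{thm:Capparelli}.

\end{document}
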